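\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\rA}{\overline{\mathcal A}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bpsi}{\boldsymbol\psi}
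\newcommand{\hS}{\widehat S}
\newcommand{\hZ}{\widehat Z}
\newcommand{\tg}{\widetilde\gamma}

\title{Sharp stability of the relaxed area of piecewise Lipschitz maps
beyond the strict $BV$-convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellettini, Carano and Scala computed the relaxed area of a piecewise
Lipschitz map from the plane to the plane under strict $BV$-convergence.
We determine how much area can be saved if the approximating maps are
allowed an excess $\delta$ of total variation. For every piecewise
Lipschitz map with a nonzero junction term, the saving is comparable to
$\delta^{1/3}$ plus an explicit modulus of the traces. For regular traces
we identify the coefficient of $\delta^{1/3}$. For piecewise
$W^{2,\infty}$ maps we turn the relaxation formula into a lower bound,
with optimal exponents, for the area of every smooth map.
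\end{abstract}

\noindent{\bf AMS subject classification:} 49J45, 49Q05, 49Q20, 28A75.

\section{Introduction}

Let $\Om\subset\R^2$ be a bounded open set of class $C^1$. The graph of
$v\in C^1(\Om;\R^2)$ has area
\[
\cA(v,\Om)=\int_\Om|\cM(\nabla v)|\,dx,\qquad
\cM(\nabla v)=(1,\nabla v,Jv),\qquad Jv=\det\nabla v.
\]
Two relaxations of $\cA$ have received most attention. The relaxation
$\rA_{L^1}$ in the $L^1$-convergence is nonlocal \cite{AD}, and its value
is known for very few singular maps, such as the symmetric triple junction
map \cite{BP,S1}. The relaxation $\rA_{BV}$ in the strict
$BV$-convergence is more tractable \cite{Mu,BCS1,BCS,Ca}. They are the
extreme members of the family
\begin{equation}\label{eq:Adelta}
\rA_\delta(u,\Om):=\inf\Big\{\liminf_k\cA(v_k,\Om):\
v_k\to u\text{ in }L^1,\ \limsup_k|Dv_k|(\Om)\le|Du|(\Om)+\delta\Big\},
\end{equation}
where $v_k\in C^1(\Om;\R^2)$ and $\delta\in[0,+\infty]$. Indeed
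$\rA_0=\rA_{BV}$ and $\rA_\infty=\rA_{L^1}$.

We consider piecewise Lipschitz maps $u$ (Definition \ref{def:network}).
Such a map may jump on a network $\Sigma$ of unit-speed $C^2$-arcs
$\alpha_\ell:[a_\ell,b_\ell]\to\overline\Om$, $\ell=1,\dots,n$, which meet
at junctions $x_1,\dots,x_m$. On each arc, let $u^\pm(t)$ be the traces of
$u$, and set
\[
j:=u^+-u^-,\qquad L:=|j|,\qquad \nu:=j^\perp/L,\qquad
p^\pm:=\dot u^\pm\cdot\nu,\qquad p(t,s):=(1-s)p^-(t)+sp^+(t),
\]
with $p^\pm=0$ where $L=0$. Let $\tg^i$ be the closed polygon through the
limits of $u$ in the sectors at $x_i$, taken counterclockwise. Its sides
may cross or overlap. For a closed Lipschitz curve $\gamma$ in $\R^2$, put
\[
P(\gamma):=\inf\Big\{\int_{B_1}|Jw|\,dx:\
w\in{\rm Lip}(\overline B_1;\R^2),\ w=\gamma\text{ on }\partial B_1\Big\}.
\]
The main theorem of Bellettini, Carano and Scala \cite[Theorem 1.1]{BCS}
states that $\rA_{BV}(u,\Om)$ is equal to
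\begin{equation}\label{eq:F}
\cF(u):=\int_{\Om\setminus\Sigma}|\cM(\nabla u)|\,dx
+\sum_{\ell=1}^n\int_{a_\ell}^{b_\ell}\!\!\int_0^1L\sqrt{1+p^2}\,ds\,dt
+\sum_{i=1}^mP(\tg^i).
\end{equation}
Since then, Scala \cite{S2} has proved that $\rA_{BV}(u,\cdot)$ is a
measure for every $BV$ map on a planar domain. Mucci and Scala \cite{MS}
have extended \eqref{eq:F} to polyconvex integrands, under conditions at
the junctions. These results concern $\delta=0$ and give no estimate for
approximations which fail to be strict by a given amount. To our
knowledge, no such estimate is available.

In this paper we make the theorem of \cite{BCS} quantitative, with optimal
rates. We study the saving of area
\[
\cD_u(\delta):=\cF(u)-\rA_\delta(u,\Om).
\]
Write $\bp=(p^-,p^+)$ and $O_\ell=\{t\in(a_\ell,b_\ell):L(t)>0\}$. The
roughness of the traces enters through a weighted variant of Peetre's
$K$-functional:
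\begin{equation}\label{eq:K}
K_u(\delta):=\sum_{\ell=1}^n\ \inf_{\bq\in W^{1,2}_{\rm loc}(O_\ell;\R^2)}
\bigg\{\int_{O_\ell}L|\bp-\bq|^2dt
+\Big(\delta\int_{O_\ell}L^3|\dot\bq|^2dt\Big)^{1/2}\bigg\}.
\end{equation}

\begin{Theorem}[\textbf{Order of the saving}]\label{teo:order}
Let $u:\Om\to\R^2$ be piecewise Lipschitz. There is $C\ge1$ such that, for
all small $\delta>0$,
\begin{equation}\label{eq:order}
C^{-1}K_u(\delta)-C\delta^{1/2}\le\cD_u(\delta)
\le C\big(K_u(\delta)+\delta^{1/3}\big).
\end{equation}
If $P(\tg^i)>0$ for at least one $i$, then
\begin{equation}\label{eq:order2}
C^{-1}\big(K_u(\delta)+\delta^{1/3}\big)\le\cD_u(\delta)
\le C\big(K_u(\delta)+\delta^{1/3}\big).
\end{equation}
\end{Theorem}

No hypothesis is added to those of \cite{BCS}. We shall see that
$K_u(\delta)\to0$ as $\delta\to0^+$ and that
$\rA_\delta\le\rA_0\le\cF$. Hence \eqref{eq:order} yields the formula
$\rA_{BV}=\cF$, which we do not use in the proof. If $\dot u^\pm\in BV$,
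then $\cD_u(\delta)=O(\delta^{1/3})$. For traces of class $C^{1,\beta}$,
$0<\beta\le1$, the optimal exponent is $\min\{1/3,\beta/(1+\beta)\}$, and
no rate is valid for all Lipschitz traces (Example \ref{ex:rough}).

When the traces are regular, we obtain the term which follows
\eqref{eq:F} in the expansion of $\rA_\delta$.

\begin{Theorem}[\textbf{First correction to the relaxed area}]
\label{teo:expansion}
Let $u$ be piecewise Lipschitz, with $u^\pm\in C^1([a_\ell,b_\ell];\R^2)$
on each arc and $K_u(\delta)=o(\delta^{1/3})$. This holds, for instance,
for $C^{1,\beta}$ traces with $\beta>1/2$. Then
\[
\rA_\delta(u,\Om)=\cF(u)-\kappa(u)\,\delta^{1/3}+o(\delta^{1/3})
\qquad\text{as }\delta\to0^+.
\]
The number $\kappa(u)\in[0,+\infty)$ is given by the cell problem
\eqref{eq:kappa}, which involves only the values of $u^\pm$ and
$\dot u^\pm$ at the ends of the arcs. It is positive if some $P(\tg^i)$ is
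positive.
\end{Theorem}

If $u$ is piecewise constant and the polygons $\tg^i$ are simple, then
\[
\kappa(u)=c_*\Big(\sum_{i=1}^m\ \sum_{\text{sides of }\tg^i}
({\rm length})^2\Big)^{2/3}
\]
with a universal constant $c_*>0$ (Corollary \ref{cor:constant}). Our last
result removes the passage to the limit from the lower bound.

\begin{Theorem}[\textbf{Lower bound for a single map}]\label{teo:single}
Let $u\in W^{2,\infty}(\Om\setminus\Sigma;\R^2)$. There is $C>0$ such that
every $v\in C^1(\Om;\R^2)\cap BV(\Om;\R^2)$ satisfies
\[
\cA(v,\Om)\ge\cF(u)-C\big(|Dv|(\Om)-|Du|(\Om)\big)_+^{1/3}
-C\|v-u\|_{L^1(\Om)}^{1/6}.
\]
In general, neither exponent can be increased.
\end{Theorem}

Two questions are not settled here. We do not compute $\rA_\delta$ for a
fixed $\delta>0$; for large $\delta$ this is the computation of
$\rA_{L^1}$. Moreover, when all the $P(\tg^i)$ vanish, \eqref{eq:order}
determines the order of $\cD_u$ only up to an additive $\delta^{1/3}$.

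The exponent $1/3$ arises as follows. The second term of \eqref{eq:F} is
the area of ruled walls standing over $\Sigma$. Bending a wall by an amount
$\eps$, over a length $\eps$ next to a junction, makes it sweep part of
the Plateau surface. This saves an area of order $\eps$ and costs a total
variation of order $\eps^3$. Bent walls were used for $\rA_{L^1}$ in
\cite{BP,BEPS}, and the walls below are semicartesian surfaces in the
sense of \cite{BPT1,BPT2}. The main work is to show that no approximation
does better. For $\delta>0$ there is no strict convergence on slices, on
which the proof in \cite{BCS} rests, and area may concentrate away from
$\Sigma$.

In Section \ref{sec:prel} we locate the excess of variation and study the
first variation of $P$ at an arbitrary polygon. In Section
\ref{sec:walls} we estimate the area of a wall by means of a scalar height
function. This is a form of Steiner symmetrization, a tool used for the
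triple junction map in \cite{S1}. In Section \ref{sec:reduction} we
extract walls from an arbitrary competitor, and conversely. The theorems
are proved in Section \ref{sec:proofs}. Section \ref{sec:examples}
contains the piecewise constant case and the examples of optimality.

\section{Preliminaries}\label{sec:prel}

We write $I=[0,1]$ and $f(x)=\sqrt{1+x^2}$, so that $0<f''\le1$. The
symbol $\wedge$ denotes the determinant of two vectors, and $\perp$ the
counterclockwise rotation by $\pi/2$. Matrices carry the Frobenius norm.
Subscripts $t,s,\sigma$ denote partial derivatives. Unless otherwise
stated, constants $C$ depend only on $\Om$, $\Sigma$ and $u$.

We shall use the following inequality \cite[Theorem 3.7]{AD}: for a
bounded open set $G$ and $u\in BV(G;\R^2)$,
\begin{equation}\label{eq:AD}
\rA_{L^1}(u,G)\ge\int_G|\cM(\nabla u)|\,dx+|D^su|(G).
\end{equation}

\subsection{Networks}

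\begin{Definition}[\textbf{Piecewise Lipschitz map}]\label{def:network}
A network consists of points $x_1,\dots,x_m\in\Om$, called junctions, and
unit-speed $C^2$-arcs $\alpha_\ell:[a_\ell,b_\ell]\to\overline\Om$,
$\ell=1,\dots,n$, such that:
\begin{itemize}
\item[-] the open arcs are injective, pairwise disjoint and contained in
$\Om\setminus\{x_1,\dots,x_m\}$;
\item[-] each end of an arc lies at a junction or on $\partial\Om$; in the
second case the arc is transversal to $\partial\Om$ and no other end lies
at that point;
\item[-] at each junction there are at least two ends, and their outgoing
tangent vectors are distinct.
\end{itemize}
The union of the arcs is denoted by $\Sigma$. A map $u$ is piecewise
Lipschitz if $u\in W^{1,\infty}(\Om\setminus\Sigma;\R^2)$.
\end{Definition}

This class contains the one of \cite{BCS}, once a junction with two ends
is placed on each closed arc without junctions. We allow $L$ to vanish
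anywhere. Locally, $u$ is Lipschitz on each side of an arc and in each
sector. Thus $u^\pm$ are Lipschitz, and
\[
|\bp|+|\dot L|+L|\dot\nu|\le C\quad\text{a.e. on }\{L>0\}.
\]
We set $\Sigma_\eta=\{x\in\Om:{\rm dist}(x,\Sigma)<\eta\}$.

After extending the arcs slightly, we use the normal coordinates
$\Lambda_\ell(t,\sigma)=\alpha_\ell(t)+\sigma\dot\alpha_\ell(t)^\perp$, in
which $dx=(1+O(|\sigma|))\,dt\,d\sigma$. We write $v(t,\sigma)$ for
$v(\Lambda_\ell(t,\sigma))$, and $u^\pm$ is the trace from $\pm\sigma>0$.
There is $c\in(0,1)$ such that, for small $\rho$, the strips
\begin{equation}\label{eq:strips}
\Lambda_\ell\big([a_\ell+\rho,b_\ell-\rho]\times[-c\rho,c\rho]\big)
\end{equation}
are embedded, disjoint, contained in $\Om$, and meet $\Sigma$ only at
$\sigma=0$.

The $2n$ ends of the arcs are denoted by $\omega$. \emph{When we work at
an end, we parametrize its arc so that it starts there at $t=0$.} This may
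exchange $u^+$ and $u^-$. We set $L_\omega=L(0)$ and call $\omega$
\emph{proper} if $L_\omega>0$. The sides of $\tg^i$ are the segments from
$u^-(0)$ to $u^+(0)$ given by the proper ends at $x_i$.

We need neighbourhoods of the junctions which fit the strips. For an end
$\omega$ at $x_i$, let $t_\omega(x)$ be the tangential coordinate of $x$.
Choose smooth functions $\chi_\omega$ of the angle at $x_i$, with values
in $I$ and disjoint supports. We require that $\chi_\omega=1$ near the
outgoing tangent of $\omega$, and that $\chi_\omega=0$ at angles larger
than $\pi/4$ from it. Near $x_i$, the function
\[
d_i=\sum_\omega\chi_\omega t_\omega
+\Big(1-\sum_\omega\chi_\omega\Big)|x-x_i|
\]
is Lipschitz and has radial derivative at least $1/2$. Hence, for small
$r$, the set $U_i(r)=\{d_i<r\}$ is contained in $B_{2r}(x_i)$ and is
bi-Lipschitz equivalent to $B_r$, uniformly in $r$. After decreasing $c$,
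for $r\ge\rho$ the part of \eqref{eq:strips} outside $\bigcup_iU_i(r)$ is
exactly the part where $a_\ell+r\le t\le b_\ell-r$.

\subsection{Some consequences of a bound on the total variation}

For $v\in C^1(\Om;\R^2)\cap BV(\Om;\R^2)$ and small $\eta>0$, set
\[
E_\eta(v):=\Sigma_\eta\cup\{|v-u|>\eta\}.
\]

\begin{Lemma}[\textbf{Location of the excess}]\label{lem:excess}
\begin{itemize}
\item[(i)] If $(v_k)$ is admissible in \eqref{eq:Adelta}, then
\[
\limsup_k\int_{E_\eta(v_k)}|\nabla v_k|\,dx\le|Du|(\Sigma)+\delta+C\eta.
\]
\item[(ii)] If $u\in W^{2,\infty}(\Om\setminus\Sigma;\R^2)$ and
$\|v-u\|_{L^1}\le\eta^2$, then
\[
\int_{E_\eta(v)}|\nabla v|\,dx\le|Du|(\Sigma)+|Dv|(\Om)-|Du|(\Om)+C\eta.
\]
\end{itemize}
\end{Lemma}

\begin{proof}
Let $w=v-u$. The map $T(y)=\min\{|y|,(\eta-|y|)_+\}\,y/|y|$ is
$1$-Lipschitz, equals $y$ for $|y|\le\eta/2$, and vanishes for
$|y|\ge\eta$. Therefore, off $\Sigma$,
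\[
|\nabla(u+T(w))|\le|\nabla v|\,1_{\{|w|\le\eta\}}+C\,1_{\{|w|>\eta/2\}}.
\]
Let $\varphi$ be a Lipschitz matrix field with $|\varphi|\le1$ and compact
support in $\Om\setminus\overline{\Sigma_\eta}$. Testing $\nabla(u+T(w))$
with $\varphi$ and integrating by parts, we get
\begin{equation}\label{eq:good}
\int_{\Om\setminus E_\eta(v)}|\nabla v|\,dx\ge\int\varphi:\nabla u\,dx
-\big(\|{\rm div}\,\varphi\|_\infty+C/\eta\big)\|w\|_{L^1}.
\end{equation}
In case (i), let $k\to\infty$ and then take the supremum over $\varphi$.
In case (ii), take $\varphi=\chi\nabla u/\sqrt{\eta^2+|\nabla u|^2}$. Here
$\chi$ is a cut-off with $|\nabla\chi|\le C/\eta$, equal to $1$ at
distance at least $3\eta$ from $\Sigma\cup\partial\Om$, so that
$|\nabla\varphi|\le C/\eta$. In both cases we obtain the lower bound
$\int_{\Om\setminus\Sigma}|\nabla u|\,dx-C\eta$ for the left-hand side of
\eqref{eq:good}, or for its lower limit. Subtracting it from the total
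variation gives the assertion.
\end{proof}

\subsection{First variation of the planar Plateau problem}

If $\Phi$ is a Lipschitz homotopy between two closed curves, gluing $\Phi$
to a competitor gives
\begin{equation}\label{eq:homotopy}
|P(\gamma_0)-P(\gamma_1)|\le\int|J\Phi|.
\end{equation}
In particular, $P$ is unchanged by Lipschitz changes of parameter of
degree one, monotone or not. As in \cite[Section 2.3]{BCS}, the affine
homotopy gives
\begin{equation}\label{eq:Plip}
|P(\gamma_0)-P(\gamma_1)|\le\|\gamma_0-\gamma_1\|_\infty
\big({\rm length}(\gamma_0)+{\rm length}(\gamma_1)\big).
\end{equation}

A \emph{displacement} is a family $g=(g_\omega)$ of Lipschitz functions on
$I$, indexed by the proper ends and vanishing at $0$ and $1$. Let
$\gamma^i_g$ be obtained from $\tg^i$ by replacing each side with
\[
s\mapsto u^-(0)+sj(0)+g_\omega(s)\nu(0).
\]
Set $\|g\|_i=\sum_{\omega\text{ at }x_i}L_\omega\int_I|g_\omega|\,ds$. By
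\eqref{eq:homotopy},
\begin{equation}\label{eq:Pg}
|P(\gamma^i_g)-P(\gamma^i_{g'})|\le\|g-g'\|_i.
\end{equation}
In the next two proofs we take a square containing $\tg^i$ in its interior
and subdivide it by the lines which carry the sides of $\tg^i$. We call
$\Gamma$ the resulting planar graph. Its bounded faces are convex, and we
include the vertices of $\tg^i$ among its vertices.

\begin{Lemma}[\textbf{Directional derivative}]\label{lem:derivative}
For every displacement $g$, the limit
\[
P_i'(g):=\lim_{\lambda\to0^+}\frac{P(\gamma^i_{\lambda g})-P(\tg^i)}{\lambda}
\]
exists. The function $P'_i$ is positively $1$-homogeneous and
$1$-Lipschitz for $\|\cdot\|_i$, so it extends to families in $L^1(I)$.
\end{Lemma}

\begin{proof}
By \eqref{eq:Pg}, it suffices to prove existence when each $g_\omega$
vanishes near the parameters which correspond to vertices of $\Gamma$.
Enclose the displaced part of each edge in a thin rectangle. We take these
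rectangles disjoint, each meeting $\Gamma$ only in its own edge. In
orthonormal coordinates in which the edge lies on $\{y_2=0\}$, define
\[
\Phi_\theta(y)=\big(y_1,\ y_2+(\theta-1)\chi(y_1)\psi(y_2)\big),
\qquad0<\theta<2.
\]
Here $\chi(y_1)\psi(y_2)$ is smooth and supported in the rectangle,
$0\le\chi\le1$, $\chi=1$ on the displaced part, $|\psi'|\le1$, and
$\psi(y_2)=y_2$ near $0$. Outside the rectangles let $\Phi_\theta$ be the
identity.

Then $\Phi_\theta$ is a diffeomorphism of $\R^2$, and $J\Phi_\theta>0$ is
affine in $\theta$. For a small fixed $\lambda_0>0$ we have
$\Phi_\theta\circ\gamma^i_{\lambda_0g}=\gamma^i_{\theta\lambda_0g}$. Hence
\[
P(\gamma^i_{\theta\lambda_0g})=\inf\Big\{\int_{B_1}J\Phi_\theta(w)\,|Jw|\,dx:
\ w=\gamma^i_{\lambda_0g}\text{ on }\partial B_1\Big\}
\]
is concave in $\theta\in(0,2)$. It is Lipschitz on $[0,2)$ by
\eqref{eq:Pg}, so it has a finite right derivative at $0$.
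\end{proof}

The next lemma says that $P$ can always be decreased at the maximal rate
allowed by \eqref{eq:Pg}. Its proof uses the description of $P$ by words
in a free group, due to Nie \cite{Nie}; see also \cite{CFMMW,CS}.

\begin{Lemma}[\textbf{Descent at unit rate}]\label{lem:descent}
If $P(\tg^i)>0$, there is a displacement $g$, supported on a single end at
$x_i$, such that $\|g\|_i>0$ and
\[
P(\gamma^i_{\lambda g})\le P(\tg^i)-\lambda\|g\|_i
\qquad\forall\lambda\in I.
\]
\end{Lemma}

\begin{proof}
Let $w$ be a competitor for $P(\tg^i)$. By the area formula, each bounded
open face $F$ contains a point $y_F$ with a finite number $N_F$ of
preimages, in such a way that $\sum_FN_F|F|\le\int|Jw|$ and $w$ has an
invertible differential at each preimage. Remove small discs around the
preimages. Their boundaries are mapped to small loops of winding number
$\pm1$ around the points $y_F$. The plane without these points deformation
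retracts onto $\Gamma$. Thus $\tg^i$ is homotopic in $\Gamma$ to a product
of conjugates of the loops $(\partial F)^{\pm1}$, with $N_F$ factors for
each $F$. The numbers $\sum_FN_F|F|$ form a closed discrete set, so there
is such a factorization with $\sum_FN_F|F|\le P(\tg^i)$.

We apply van Kampen's lemma \cite[Section V.1]{LS}. It states that an edge
loop with such a factorization is the boundary label of a \emph{diagram}:
a finite, connected and simply connected planar complex, whose edges are
labelled by edges of $\Gamma$ and whose $2$-cells are labelled by faces,
with at most $N_F$ cells labelled $F$. Backtracks of the loop correspond
to spurs of the diagram. Call \emph{area} of a diagram the sum of the
areas of the labels of its $2$-cells.

If a diagram has a $2$-cell, then some $2$-cell has an edge on the outer
boundary. Let $F$ be its label. Removing this cell and this edge gives a
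diagram for a new loop, in which one passage along an edge of $F$ is
replaced by the rest of $\partial F$. By \eqref{eq:homotopy}, this changes
$P$ by at most $|F|$. Iterating until a tree is left, we see that $P$ of a
loop is at most the area of any diagram for it.

Our diagram has area at most $P(\tg^i)$, and it has a $2$-cell because
$P(\tg^i)>0$. One removal therefore gives a loop $\gamma'$ with
$P(\gamma')\le P(\tg^i)-|F|$. Let $g$ be a tent function which pushes the
removed passage into $F$. The curve $\gamma^i_{\lambda g}$ is homotopic to
$\gamma'$ across the rest of $F$, a simple polygon of area
$|F|-\lambda\|g\|_i$. We conclude by \eqref{eq:homotopy}.
\end{proof}

\section{Walls over a jump curve}\label{sec:walls}

In this section we work on a single arc, with parameter interval $[a,b]$.

\begin{Definition}[\textbf{Wall}]
A wall over $[a',b']\subset[a,b]$ is a Lipschitz map
$Y:[a',b']\times I\to\R^2$ with $Y(t,0)=u^-(t)$ and $Y(t,1)=u^+(t)$. Its
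area and its excess are
\[
\cS(Y)=\iint\sqrt{|Y_\sigma|^2+(Y_\sigma\wedge Y_t)^2}\,dt\,d\sigma,\qquad
\cE(Y)=\int_{a'}^{b'}e\,dt,
\]
where $e(t)=\int_I|Y_\sigma(t,\sigma)|\,d\sigma-L(t)\ge0$.
\end{Definition}

The ruled wall $X(t,s)=u^-(t)+sj(t)$ has $\cE(X)=0$ and
$\cS(X)=\iint Lf(p)$.

Where $L>0$, write $Y=u^-+Sj+Z\nu$ and $\cJ(S,Z)=S_\sigma Z_t-Z_\sigma S_t$.
Since $\dot\nu\cdot\nu=0$, we have $Y_t\cdot\nu=p(t,S)+Z_t$. Consequently
\begin{equation}\label{eq:frame}
|Y_\sigma|^2=L^2S_\sigma^2+Z_\sigma^2,\qquad
Y_\sigma\wedge Y_t=L\big(p(t,S)S_\sigma+\cJ(S,Z)\big)-VZ_\sigma,
\end{equation}
where $V=(\dot u^-+S\,\partial_tj+Z\dot\nu)\cdot j/L$ satisfies
$|V|\le C(1+|S|+|Z|/L)$. Taking $S(t,s)=s$, we obtain at once the
following estimate.

\begin{Lemma}[\textbf{Upper bound for graphs}]\label{lem:graph}
Let $h:[a,b]\times I\to\R$ be Lipschitz. Suppose that $h$ vanishes for
$s\in\{0,1\}$ and for $t$ outside a compact subset of $\{L>0\}$. Then
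$Y=X+h\nu$ is a wall, and
\[
\cE(Y)\le\iint\frac{h_s^2}{2L},\qquad
\cS(Y)\le\iint Lf(p+h_t)+C\iint|h_s|\Big(1+\frac{|h|}L\Big).
\]
\end{Lemma}

A general wall is not a graph over $X$. Let $\hS$ and $\hZ$ be the
truncations of $S$ to $[0,1]$ and of $Z$ to $[-L,L]$. We define the
\emph{height} of $Y$ by
\[
h(t,s):=\sum_{\sigma:\ \hS(t,\sigma)=s}
{\rm sign}\big(\hS_\sigma(t,\sigma)\big)\,\hZ(t,\sigma),
\]
and $h=0$ where $L=0$. By the area formula, $h$ is measurable. For every
$t$ with $L(t)>0$ it is defined for a.e.\ $s\in I$, and every continuous
$\zeta$ satisfies
\begin{equation}\label{eq:areaformula}
\int_I\zeta(\hS)\hS_\sigma\,d\sigma=\int_I\zeta\,ds,\qquad
\int_I\zeta(\hS)\hZ\hS_\sigma\,d\sigma=\int_I\zeta h\,ds.
\end{equation}

\begin{Proposition}[\textbf{Lower bound for walls}]\label{prop:wall}
Let $Y$ be a wall over $[a',b']$ with $\cE(Y)\le1$. For every $t$, and
every $\zeta\in C^1(I)$ with $|\zeta|\le1$,
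\begin{gather}
\int_I|h|\,ds+\Big|\int_I\zeta'h\,ds\Big|\le C\big(\sqrt{Le}+e\big),
\label{eq:hbound}\\
e\ge-\int_I\Big(L\big(1-\sqrt{1-\zeta^2}\big)+\zeta'h\Big)ds.
\label{eq:length}
\end{gather}
Moreover, let $\xi(t,s)$ be locally Lipschitz on
$([a',b']\cap\{L>0\})\times I$, with $|\xi|\le1$ and $L\xi_t$ bounded.
Then, with $C$ independent of $\xi$,
\begin{equation}\label{eq:wall}
\cS(Y)\ge\iint L\Big(\sqrt{1-\xi^2}+\xi p-\xi_th\Big)dt\,ds
+\Big[\int_IL\xi h\,ds\Big]_{t=a'}^{t=b'}-C\sqrt{\cE(Y)}.
\end{equation}
\end{Proposition}

\begin{proof}
We have $\int_I|Y_\sigma|\,d\sigma=L+e$ and $\int_IS_\sigma\,d\sigma=1$.
Using Minkowski's inequality, we deduce
\begin{equation}\label{eq:slice}
\int_I|S_\sigma|\,d\sigma\le1+\frac eL,\qquad
{\rm dist}(S,I)\le\frac e{2L},\qquad
2\max_I|Z|\le\int_I|Z_\sigma|\,d\sigma\le\sqrt{2Le+e^2}.
\end{equation}
Hence
\[
\int_I|h|\,ds\le\min\big\{L,\sqrt{2Le+e^2}\big\}\Big(1+\frac eL\Big)
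\le C\big(\sqrt{Le}+e\big).
\]
By \eqref{eq:areaformula},
$\int_I\zeta'h\,ds=-\int_I\zeta(\hS)\hZ_\sigma\,d\sigma$, which completes
\eqref{eq:hbound}. To get \eqref{eq:length}, integrate the inequality
$|Y_\sigma|\ge L\sqrt{1-\zeta(\hS)^2}\,\hS_\sigma+\zeta(\hS)\hZ_\sigma$.

Next we claim that
\begin{equation}\label{eq:reduced}
\iint_{\{L>0\}}L\sqrt{\hS_\sigma^2+\big(p(t,\hS)\hS_\sigma+\cJ(\hS,\hZ)\big)^2}
\,dt\,d\sigma\le\cS(Y)+C\sqrt{\cE(Y)}.
\end{equation}
Up to a null set, there are three cases.
\begin{itemize}
\item[-] If $S\notin(0,1)$, the integrand vanishes.
\item[-] If $S\in(0,1)$ and $|Z|<L$, by \eqref{eq:frame} it exceeds the
integrand of $\cS$ by at most $C|Z_\sigma|$.
\item[-] If $S\in(0,1)$ and $|Z|\ge L$, then
$\cJ(\hS,\hZ)=\pm\dot LS_\sigma$, so the integrand is at most
$C|Y_\sigma|$. By \eqref{eq:slice} this occurs only when $e\ge L$, and
then $\int_I|Y_\sigma|\,d\sigma\le2e$.
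\end{itemize}
The total error is at most $C\int(\sqrt{Le}+e)\,dt\le C\sqrt{\cE(Y)}$, as
claimed.

Suppose first that $\xi$ vanishes for $t$ outside a compact subset of
$\{L>0\}$. The integrand in \eqref{eq:reduced} is at least
\[
L\big(\sqrt{1-\xi^2}+\xi p\big)\hS_\sigma+L\xi\,\cJ(\hS,\hZ),
\]
with $\xi$ and $p$ evaluated at $(t,\hS)$. The first term is computed by
\eqref{eq:areaformula}. For the second, apply Stokes' theorem to the form
$\varphi(t,\hS)\hZ\,d\hS$. Since $\hZ=0$ for $\sigma\in\{0,1\}$, we get
\[
\iint\varphi(t,\hS)\,\cJ(\hS,\hZ)\,dt\,d\sigma
=\Big[\int_I\varphi h\,ds\Big]_{t=a'}^{t=b'}-\iint\varphi_th\,dt\,ds.
\]
This holds for smooth $\varphi$ supported in $\{L>0\}\times I$, and by
approximation for Lipschitz $\varphi$. Take $\varphi=L\xi$. The term
$\iint\dot L\xi h$ is bounded by $C\sqrt{\cE(Y)}$ thanks to
\eqref{eq:hbound}, and \eqref{eq:wall} follows.

For general $\xi$, use $\chi(L/\lambda)\xi$, where $\chi$ is a cut-off
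equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The function
$L\,\partial_t[\chi(L/\lambda)]$ is uniformly bounded and tends pointwise
to $0$ as $\lambda\to0^+$. We conclude by dominated convergence.
\end{proof}

\section{Reduction to walls in the presence of junctions}
\label{sec:reduction}

Let $\cF^s(u)$ be the sum of the last two terms of \eqref{eq:F}. Given
walls $Y_\ell$ over $[a_\ell+r,b_\ell-r]$, let $h_\omega$ be the height in
the parametrization which starts at the end $\omega$, and set
$h^r=(h_\omega(r,\cdot))_\omega$. For a displacement $g$, define
\[
\Delta(Y,g):=\sum_\ell\big(\cS(Y_\ell)-\cS(X_\ell)\big)
+\sum_i\big(P(\gamma^i_g)-P(\tg^i)-\|h^r-g\|_i\big),
\]
where $X_\ell$ is the ruled wall over the same interval as $Y_\ell$.

\begin{Proposition}[\textbf{Lower bound}]\label{prop:lower}
There are $C,\rho_0>0$ with the following property. Let
$0<\rho\le\rho_0$ and $0<\eta\le\delta\le\rho^2$, and let
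$v\in C^1(\Om;\R^2)$ satisfy
\begin{equation}\label{eq:hyp}
\cA(v,\Om)\le\cF(u)+1,\qquad\|v-u\|_{L^1}\le\eta^2,\qquad
\int_{E_\eta(v)}|\nabla v|\,dx\le|Du|(\Sigma)+\delta.
\end{equation}
Then there are $r\in(\rho,2\rho)$ and walls $Y_\ell$ over
$[a_\ell+r,b_\ell-r]$ such that:
\begin{itemize}
\item[(i)] $\sum_\ell\cE(Y_\ell)\le\delta+C(\rho\delta+\eta)$;
\item[(ii)] $e\le C\delta/\rho$ at both endpoints of each interval;
\item[(iii)] $\cA(v,\Sigma_{5\rho})\ge\cF^s(u)+\Delta(Y,g)-C\rho$ for every
displacement $g$ with $|g|\le1$.
\end{itemize}
\end{Proposition}

\begin{proof}
Write $w=v-u$ and $E=E_\eta(v)$. We use repeatedly that
$\delta/\rho\le\rho$. For $\rho_0$ small we also have $\eta<c\rho/2$.

\smallskip
\textit{Step 1: the variation away from the jump.}
Choose $\sigma_0\in(\eta/4,\eta/2)$ such that, on every interval
$[a_\ell+\eta/c,b_\ell-\eta/c]$, the $L^1$-norms of $w(\cdot,\pm\sigma_0)$
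are at most $C\eta$. Let $N\subset E$ be the union of the strips
$\{|\sigma|\le\sigma_0\}$ over these intervals. Let $N'$ be the part of $N$
over the intervals $[a_\ell+\rho,b_\ell-\rho]$, and set
$M=\sum_\ell\int_{a_\ell+\rho}^{b_\ell-\rho}L\,dt$. Integration along
normal segments gives
\[
\int_{N'}|\nabla v|\ge M-C\eta,\qquad
\int_{N\setminus N'}|\nabla v|\ge|Du|(\Sigma)-M-C\eta.
\]
Together with \eqref{eq:hyp}, this yields
\begin{equation}\label{eq:tail}
\int_{N'}|\nabla v|+\int_{E\setminus N}|\nabla v|\le M+\delta+C\eta,
\qquad\int_{E\setminus N}|\nabla v|\le C\delta.
\end{equation}
Let $\pi_\eta$ be the nearest point projection onto $\overline B_\eta$,
and put $z=w-\pi_\eta(w)$. The map ${\rm id}-\pi_\eta$ is $1$-Lipschitz
and vanishes on $\overline B_\eta$. Hence, off $\Sigma$,
\begin{equation}\label{eq:z}
|\nabla z|\le(|\nabla v|+C)1_{\{|w|>\eta\}},\qquad
|Jz|\le(|Jv|+C|\nabla v|+C)1_{\{|w|>\eta\}}.
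\end{equation}
As $|\{|w|>\eta\}|\le\eta$, it follows that
$\int_{\Om\setminus(N\cup\Sigma)}|\nabla z|\le C\delta$.

\smallskip
\textit{Step 2: construction of the walls.}
By Fubini's theorem there are $\sigma_1\in(\eta/2,\eta)$ and
$\sigma_2\in(c\rho/2,c\rho)$ such that, on every
$[a_\ell+\rho,b_\ell-\rho]$,
\[
\int|v_t(t,\pm\sigma_1)|\,dt\le\frac{C\delta}\eta,\qquad
\int|z_t(t,\pm\sigma_2)|\,dt\le\frac{C\delta}\rho,\qquad
\int|z(t,\pm\sigma_2)|\,dt\le C\eta.
\]
In particular $|z(t,\pm\sigma_2)|\le C\delta/\rho$ for all $t$. We take as
\emph{central piece} the path $v(t,\sigma)$, $|\sigma|\le\sigma_1$, and
continue it on both sides by:
\begin{itemize}
\item[(a)] the segment from $v(t,\pm\sigma_1)$ to
$u^\pm(t)+z(t,\pm\sigma_1)$;
\item[(b)] the path $u^\pm(t)+z(t,\pm\sigma)$,
$\sigma_1\le\sigma\le\sigma_2$;
\item[(c)] the segment from $u^\pm(t)+z(t,\pm\sigma_2)$ to $u^\pm(t)$.
\end{itemize}
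Parametrizing the seven pieces on fixed subintervals of $I$, we obtain a
wall $Y_\ell$ over $[a_\ell+\rho,b_\ell-\rho]$.

The segments (a) have length at most $C\eta$, because
$v-z=u+\pi_\eta(w)$. So they contribute at most
$C\eta(1+\delta/\eta)\le C\delta$ to $\cS$. The segments (c) contribute at
most $C\eta+C(\delta/\rho)^2\le C\rho$. By \eqref{eq:tail} and
\eqref{eq:z}, the pieces (b) contribute at most $C\delta$ plus the
integral of $|Jv|$ over the corresponding part of the strip. The central
piece contributes at most $1+C\eta$ times the area of the graph of $v$
over its part of the strip. Thus, for any $r\in(\rho,2\rho)$, the
restrictions of the walls to $[a_\ell+r,b_\ell-r]$ satisfy
\begin{equation}\label{eq:wallarea}
\sum_\ell\cS(Y_\ell)\le
\cA\Big(v,\Sigma_{5\rho}\setminus\bigcup_iU_i(r)\Big)+C\rho.
\end{equation}
Similarly, the lengths of the pieces (a)--(c) have integral in $t$ at most
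$C\delta$. Before restriction we also have
\[
\sum_\ell\iint|\partial_\sigma Y_\ell|\le(1+C\eta)\int_{N'}|\nabla v|
+(1+C\rho)\int_{E\setminus N}|\nabla v|+C\eta.
\]
Subtracting $M$ and using \eqref{eq:tail}, we get (i). Since $e\ge0$, the
bound persists after restriction.

\smallskip
\textit{Step 3: the junctions.}
By Chebyshev's inequality and the coarea formula for the functions $d_i$,
we can choose $r\in(\rho,2\rho)$ such that (ii) holds and, in addition:
\begin{itemize}
\item[-] the pieces (a)--(c) at $t=a_\ell+r$ and $t=b_\ell-r$ have length
at most $C\delta/\rho$;
\item[-] the variation of $z$ on $\partial U_i(r)\setminus N$ is at most
$C\delta/\rho$;
\item[-] the curve $v|_{\partial U_i(r)}$ has length at most $C/\rho$.
\end{itemize}
The last curve consists of the central pieces, joined by the images of
arcs lying in the sectors. On these arcs replace $v$ by $u+z$, inserting
segments of length at most $\eta$ at their endpoints. Since
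$|v-u-z|\le\eta$, by \eqref{eq:Plip} this changes $P$ by at most
$C\eta/\rho\le C\rho$. The new curve has bounded length, and its central
pieces are joined by paths of length at most $C\rho$.

At an end which is not proper, the path $Y(r,\cdot)$ has length
$L(r)+e(r)\le C\rho$. At a proper end, \eqref{eq:slice} gives $\hZ=Z$ and
$|S-\hS|\le C\rho$ at $t=r$, for $\rho_0$ small. Moreover the values of
$u^-$, $j$ and $\nu$ at $0$ and at $r$ differ by at most $C\rho$. So, with
suitable parametrizations, the new curve is uniformly $C\rho$-close to the
closed curve $\widehat\gamma$ formed by the paths
\[
\sigma\mapsto u^-(0)+\hS(r,\sigma)j(0)+\hZ(r,\sigma)\nu(0)
\]
of the proper ends at $x_i$. By \eqref{eq:Plip} again,
\[
\int_{U_i(r)}|Jv|\,dx\ge P\big(v|_{\partial U_i(r)}\big)
\ge P(\widehat\gamma)-C\rho.
\]
Finally, deform $\hZ$ affinely into $g_\omega(\hS)$. This turns
$\widehat\gamma$ into $\gamma^i_g$, up to a change of parameter of degree
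one. At the end $\omega$ the homotopy has area
$L_\omega\int_I|\hZ-g_\omega(\hS)||\hS_\sigma|\,d\sigma$. Let $\mu(s)\ge1$
be the number of preimages of $s$ under $\hS(r,\cdot)$. By
\eqref{eq:slice},
\[
\int_{\{\mu>1\}}\mu\,ds\le2\int_I(\mu-1)\,ds\le\frac{2e(r)}{L(r)}\le C\rho.
\]
For a.e.\ $s$ with $\mu(s)=1$, the value of $\hZ$ at the preimage is
$h_\omega(r,s)$. Hence
$P(\widehat\gamma)\ge P(\gamma^i_g)-\|h^r-g\|_i-C\rho$. We add these
estimates to \eqref{eq:wallarea}. The omitted parts of the ruled walls
have area at most $C\rho$, and (iii) follows.
\end{proof}

For walls $Y_\ell$ over the whole intervals $[a_\ell,b_\ell]$, let
$\gamma^i[Y]$ be the closed curve formed by the paths $Y(0,\cdot)$ of the
ends at $x_i$.

\begin{Proposition}[\textbf{Upper bound}]\label{prop:upper}
Let $\delta\ge0$, and let $Y_\ell$ be walls over $[a_\ell,b_\ell]$ with
$\sum_\ell\cE(Y_\ell)\le\delta$. Then
\[
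\rA_\delta(u,\Om)\le\int_{\Om\setminus\Sigma}|\cM(\nabla u)|\,dx
+\sum_\ell\cS(Y_\ell)+\sum_iP(\gamma^i[Y]).
\]
In particular, $\rA_\delta(u,\Om)\le\rA_0(u,\Om)\le\cF(u)$.
\end{Proposition}

\begin{proof}
Here constants may depend on the walls. It suffices to construct Lipschitz
maps, since these can be approximated by smooth maps in $W^{1,2}$, where
$\cA$ is continuous. At an end on $\partial\Om$, extend the arc and the
two Lipschitz branches of $u$ slightly beyond $\partial\Om$. Extend the
wall by $Y(0,\cdot)+X(t,\cdot)-X(0,\cdot)$ for $t<0$.

Fix a small $r$ and let $\eta\ll r$. On $\Om\setminus\bigcup_iU_i(r)$, set
\[
v(t,\sigma)=
\begin{cases}
Y_\ell\big(t,(\sigma+\eta)/(2\eta)\big)&\text{if }|\sigma|\le\eta,\\
u\big(t,\pm2(|\sigma|-\eta)\big)&\text{if }\eta<\pm\sigma\le2\eta
\end{cases}
\]
near the $\ell$-th arc, and $v=u$ elsewhere. This map is Lipschitz, and
outside the strips $\{|\sigma|\le\eta\}$ its gradient is bounded
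independently of $\eta$. In these strips $v_t$ is bounded. Rescaling
$\sigma$, we see that as $\eta\to0^+$ they contribute at most
$\sum_\ell\cS(Y_\ell)+o(1)$ to the area, and at most
$|Du|(\Sigma)+\delta+o(1)$ to the total variation. By transversality, the
extended walls are used only on parameter intervals of length $O(\eta)$.

The trace of $v$ on $\partial U_i(r)$ has bounded length and, up to
parametrization, is uniformly $Cr$-close to $\gamma^i[Y]$. By
\eqref{eq:Plip} it has a Lipschitz filling $w$ with
$\int|Jw|\le P(\gamma^i[Y])+Cr$. Identify $U_i(r)$ with $B_r$. Extend the
trace $0$-homogeneously to $B_r\setminus B_{\theta r}$, and put a rescaled
copy of $w$ in $B_{\theta r}$. For $\theta$ small enough,
\[
\int_{U_i(r)}(1+|v|+|\nabla v|)\,dx\le Cr,\qquad
\int_{U_i(r)}|Jv|\,dx\le P(\gamma^i[Y])+Cr.
\]
We conclude by letting $\eta\to0^+$, then $r\to0^+$, along a diagonal
sequence.
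\end{proof}

\begin{Corollary}\label{cor:reduction}
Let $\rho$ be small and $0<2\delta\le\rho^2$. There are
$r\in(\rho,2\rho)$ and walls $Y_\ell$ over $[a_\ell+r,b_\ell-r]$ which
satisfy {\rm(ii)} of Proposition \ref{prop:lower} and, for every
displacement with $|g|\le1$,
\[
\sum_\ell\cE(Y_\ell)\le(1+C\rho)\delta,\qquad
-\cD_u(\delta)\ge\Delta(Y,g)-C\rho.
\]
\end{Corollary}

\begin{proof}
Take an admissible sequence with
$\cA(v_k,\Om)\le\rA_\delta(u,\Om)+\rho\le\cF(u)+1$, and let
$\eta=\delta^2$. By Lemma \ref{lem:excess}(i), for large $k$ the map $v_k$
satisfies \eqref{eq:hyp} with $\delta+C\delta^2\le2\delta$ in place of
$\delta$. By \eqref{eq:AD}, for large $k$ we also have
\[
\cA(v_k,\Om\setminus\overline{\Sigma_{5\rho}})\ge
\int_{\Om\setminus\Sigma}|\cM(\nabla u)|\,dx-C\rho.
\]
Apply Proposition \ref{prop:lower} to such a $v_k$.
\end{proof}

\section{Piecewise Lipschitz maps}\label{sec:proofs}

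For a pair $\bq=(q^-,q^+)$ we write $q(t,s)=(1-s)q^-(t)+sq^+(t)$, as we
did for $\bp$.

\begin{Lemma}[\textbf{Properties of $K_u$}]\label{lem:K}
\begin{itemize}
\item[(i)] $K_u(\delta)\to0$ as $\delta\to0^+$. If $\beta\in(0,1]$ and
$\|\dot u^\pm(\cdot+\lambda)-\dot u^\pm\|_{L^2(a_\ell,b_\ell-\lambda)}
\le C\lambda^\beta$ on every arc, then
$K_u(\delta)\le C\delta^{\beta/(1+\beta)}$.
\item[(ii)] For small $\delta$, on each arc there is
$\bq\in C^1(O_\ell;\R^2)$ with $L|\dot\bq|\le C\delta^{-1/2}$ and
\[
\int_{O_\ell}L|\bp-\bq|^2+\Big(\delta\int_{O_\ell}L^3|\dot\bq|^2\Big)^{1/2}
\le C\big(K_u(\delta)+\delta^{1/2}\big).
\]
\end{itemize}
\end{Lemma}

The hypothesis in (i) holds for $C^{1,\beta}$ traces. It holds with
$\beta=1/2$ if $\dot u^\pm\in BV$.

\begin{proof}
(i) Choose $q^\pm=\phi^\pm\cdot\nu$ with $\phi^\pm\in W^{1,2}$. Since
$L|\dot\nu|\le C$,
\[
K_u(\delta)\le C\sum_{\ell,\pm}\Big(\|\dot u^\pm-\phi^\pm\|_{L^2}^2
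+\delta^{1/2}\|\phi^\pm\|_{W^{1,2}}\Big).
\]
The first assertion follows by density. For the second, take Steklov
averages of $\dot u^\pm$ at scale $\lambda$. The right-hand side is then
at most $C(\lambda^{2\beta}+\delta^{1/2}\lambda^{\beta-1})$, and we choose
$\lambda^{1+\beta}=\delta^{1/2}$.

(ii) Let $\bq_0$ attain the infimum in \eqref{eq:K} up to $\delta^{1/2}$.
By projection, we may assume that its values lie in a fixed ball which
contains those of $\bp$. In each component of $O_\ell$ fix a point $t_0$
and solve
\[
\delta^{1/2}L\dot\bq=\pm(\bq_0-\bq)\quad\text{for }\pm(t-t_0)>0,\qquad
\bq(t_0)=\bq_0(t_0).
\]
The solution stays in the ball, so $L|\dot\bq|\le C\delta^{-1/2}$. For
$t>t_0$, the difference $y=\bq_0-\bq$ satisfies
\[
\tfrac12(L^2|y|^2)'=(\dot L-\delta^{-1/2})L|y|^2+L^2y\cdot\dot\bq_0.
\]
Integrate from $t_0$, where $y=0$, and argue symmetrically for $t<t_0$.
For small $\delta$, the Cauchy--Schwarz inequality gives
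$\|L^{1/2}y\|_{L^2}\le2\delta^{1/2}\|L^{3/2}\dot\bq_0\|_{L^2}$. Thus
$\|L^{3/2}\dot\bq\|_{L^2}\le2\|L^{3/2}\dot\bq_0\|_{L^2}$. Since $y$ is
bounded, also $\int L|y|^2\le C\delta^{1/2}\|L^{3/2}\dot\bq_0\|_{L^2}$.
The assertion follows.
\end{proof}

With $\bq$ as in (ii), set $\xi^0=f'(q)$. Then
$\sqrt{1-(\xi^0)^2}+\xi^0p=f(q)+f'(q)(p-q)$, which lies between
$f(p)-\frac12(p-q)^2$ and $f(p)$. Also $|\xi^0_t|\le|\dot\bq|$. By
\eqref{eq:hbound}, every wall with $\cE(Y)\le C\delta$ therefore satisfies
\begin{equation}\label{eq:calibration}
\iint L\Big(f(p)-\sqrt{1-(\xi^0)^2}-\xi^0p\Big)+\iint L|\xi^0_t||h|
\le C\big(K_u(\delta)+\delta^{1/2}\big).
\end{equation}
Suppose in addition that $e\le C\delta^{2/3}$ at the endpoints of the
walls. Then $\int_I|h|\,ds\le C\delta^{1/3}$ there, and \eqref{eq:wall}
with $\xi=\xi^0$ gives
\begin{equation}\label{eq:Delta}
\Delta(Y,0)\ge-C\big(K_u(\delta)+\delta^{1/3}\big).
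\end{equation}

\subsection{The order of the saving}

\begin{proof}[Proof of Theorem \ref{teo:order}]
\textit{Step 1: the upper estimate.}
Apply Corollary \ref{cor:reduction} with $\rho=\delta^{1/3}$ and $g=0$,
and use \eqref{eq:Delta}.

\smallskip
\textit{Step 2: saving along an arc.}
Fix $\ell$. For $\bpsi=(\psi^-,\psi^+)\in C^\infty_c(O_\ell;\R^2)$, put
\[
[\bpsi]_0^2=\int L^{-3}|\bpsi|^2,\qquad
[\bpsi]_1^2=\int L^{-1}|\dot\bpsi|^2,\qquad
h(t,s)=\frac{s(1-s)\psi(t,s)}{L(t)}.
\]
Assume $[\bpsi]_0^2\le\delta$. Since $|Lh_s|^2\le2|\bpsi|^2$, Lemma
\ref{lem:graph} gives $\cE(X-h\nu)\le\delta$. Moreover
\[
\iint\Big(|h|+|h_s|+\frac{|hh_s|}L\Big)\le C\delta^{1/2},\qquad
Lh_t=s(1-s)\psi_t-\dot Lh.
\]
Define $\Psi(y^-,y^+)=\int_If\big((1-s)y^-+sy^+\big)s(1-s)\,ds$ and
$\mathbf a=\nabla\Psi(\bp)$. Using Lemma \ref{lem:graph}, $|f'|\le1$ and
$f''\le1$, we find
\[
\cS(X-h\nu)-\cS(X)\le-\int\mathbf a\cdot\dot\bpsi+\tfrac12[\bpsi]_1^2
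+C\delta^{1/2}.
\]
Take ruled walls on the other arcs, and set
$G=\cD_u(\delta)+C\delta^{1/2}>0$. By Proposition \ref{prop:upper},
\[
\int\mathbf a\cdot\dot\bpsi\le G+\tfrac12[\bpsi]_1^2
\qquad\text{whenever }[\bpsi]_0^2\le\delta.
\]
Apply this to an arbitrary $\bpsi\ne0$ multiplied by
$\min\{G^{1/2}/[\bpsi]_1,\ \delta^{1/2}/[\bpsi]_0\}$. We get
\[
\int\mathbf a\cdot\dot\bpsi\le2G^{1/2}[\bpsi]_1+2G\delta^{-1/2}[\bpsi]_0.
\]
By the Hahn--Banach theorem there are $\mathbf a_1,\mathbf a_0$ such that
$\int\mathbf a\cdot\dot\bpsi
=\int(\mathbf a_1\cdot\dot\bpsi+\mathbf a_0\cdot\bpsi)$ for all $\bpsi$,
and
\[
\int L|\mathbf a_1|^2\le4G,\qquad\int L^3|\mathbf a_0|^2\le4G^2/\delta.
\]
Thus $\mathbf a-\mathbf a_1\in W^{1,2}_{\rm loc}(O_\ell;\R^2)$, with
derivative $-\mathbf a_0$.

The Hessian of $\Psi$ is positive definite, so $\nabla\Psi$ is
bi-Lipschitz on a ball containing the values of $\bp$. Extend its inverse
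to a Lipschitz map $R:\R^2\to\R^2$. Then $\bp=R(\mathbf a)$, and the
competitor $\bq=R(\mathbf a-\mathbf a_1)$ shows that the $\ell$-th term of
\eqref{eq:K} is at most $CG$. This proves \eqref{eq:order}.

\smallskip
\textit{Step 3: saving at a junction.}
Let $P(\tg^i)>0$. Take $g$ and the end $\omega$ from Lemma
\ref{lem:descent}, and let $\eps=\delta^{1/3}$. On the arc of $\omega$ use
the wall $X+h\nu$ with
\[
h(t,s)=\lambda(\eps-t)_+g_\omega(s),
\]
and use ruled walls elsewhere. The excess is at most $C\lambda^2\delta$,
hence at most $\delta$ for a small fixed $\lambda\in(0,1]$. The values of
$p$ and $p+h_t$ lie in a fixed bounded interval, on which $f$ has
Lipschitz constant $\mu<1$. By Lemma \ref{lem:graph}, the area of the wall
increases by at most $\mu\lambda\eps\|g\|_i+C\eps^2$. The Plateau term
decreases by at least $\lambda\eps\|g\|_i$. So Proposition
\ref{prop:upper} gives
\begin{equation}\label{eq:junctiongain}
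\cD_u(\delta)\ge(1-\mu)\lambda\|g\|_i\,\delta^{1/3}-C\delta^{2/3}.
\end{equation}
Together with \eqref{eq:order}, this proves \eqref{eq:order2}.
\end{proof}

\subsection{The coefficient of $\delta^{1/3}$}

Let $u$ be as in Theorem \ref{teo:expansion}. For every proper end,
including those on $\partial\Om$, set $p_\omega(s)=p(0,s)$ and
\[
W_\omega(s,x)=f(p_\omega(s)+x)-f(p_\omega(s))-f'(p_\omega(s))\,x\ge0.
\]
Let $\Pi=(0,\infty)\times(0,1)$. Consider families $H=(H_\omega)$ of
functions in $W^{1,2}(\Pi)$ which vanish for $s\in\{0,1\}$, and define
\begin{align*}
\cG(H)&=\sum_\omega L_\omega\Big(\int_\Pi W_\omega(s,\partial_tH_\omega)
-\int_If'(p_\omega)H_\omega(0,s)\,ds\Big)+\sum_iP'_i\big(H(0,\cdot)\big),\\
\cQ(H)&=\sum_\omega\frac1{2L_\omega}\int_\Pi|\partial_sH_\omega|^2.
\end{align*}
Both functionals are continuous on $W^{1,2}$. The cell problem is
\begin{equation}\label{eq:kappa}
\kappa(u):=\sup\{-\cG(H):\ \cQ(H)\le1\}.
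\end{equation}
Replacing $H$ by $\lambda H(t/\lambda,s)$ multiplies $\cG$ by $\lambda$ and
$\cQ$ by $\lambda^3$. Hence
\begin{equation}\label{eq:scaling}
\sup\{-\cG(H):\ \cQ(H)\le Q\}=\kappa(u)\,Q^{1/3}\qquad\forall Q>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{teo:expansion}]
Set $\eps=\delta^{1/3}$.

\smallskip
Upper bound for $\rA_\delta$: let $H$ be Lipschitz, with bounded support
and $\cQ(H)<1$. Such families are dense among those in \eqref{eq:kappa}.
Use the walls $X+h\nu$, with $h=\eps H_\omega(t/\eps,s)$ near each proper
end and $h=0$ elsewhere. By Lemma \ref{lem:graph}, their total excess is
at most $\delta(\cQ(H)+o(1))\le\delta$. Since $p$ is continuous at the
proper ends, their area exceeds that of the ruled walls by at most
\[
\eps\sum_\omega L_\omega\int_\Pi
\big(f(p_\omega+\partial_tH_\omega)-f(p_\omega)\big)+o(\eps).
\]
Proposition \ref{prop:upper} and Lemma \ref{lem:derivative} give
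$-\cD_u(\delta)\le\eps\cG(H)+o(\eps)$. Therefore
$\liminf_{\delta\to0^+}\cD_u(\delta)/\eps\ge\kappa(u)$. In particular
$\kappa(u)$ is finite, by \eqref{eq:order}.

\smallskip
Lower bound for $\rA_\delta$: take a sequence $\delta\to0^+$ along which
$-\cD_u(\delta)/\eps$ tends to its lower limit $\Theta$. Fix
$\theta\in(0,1)$ and apply Corollary \ref{cor:reduction} with
$\rho=\theta\eps$. The constants $C$ below do not depend on $\theta$. At
each proper end, set
\[
H^\delta_\omega(t,s)=\eps^{-1}h_\omega(r+\eps t,s).
\]

\textit{Step 1: compactness.}
By \eqref{eq:hbound}, the functions $H^\delta_\omega$ are bounded in
$L^1((0,T)\times I)$ for every $T$. Since $e(r)\le C\eps^2/\theta$, the
functions $H^\delta_\omega(0,\cdot)$ are bounded in $BV(0,1)$. Along a
subsequence, $H^\delta_\omega$ converges locally weakly$^*$ to a measure
$H_\omega$ on $\overline\Pi$, and
$H^\delta_\omega(0,\cdot)\to H^0_\omega$ in $L^1(I)$.

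Use \eqref{eq:length} at the point $r+\eps t$, with
$\zeta=\eps\phi_\omega(t,\cdot)$ and $\phi_\omega\in C^1_c(\overline\Pi)$.
Integrating and dividing by $\delta$, we obtain in the limit
\[
\sum_\omega\Big(-\int_{\overline\Pi}\partial_s\phi_\omega\,dH_\omega
-\frac{L_\omega}2\int_\Pi\phi_\omega^2\Big)\le1.
\]
So there are $V_\omega\in L^2(\Pi)$ such that
$-\int\partial_s\phi\,dH_\omega=\int V_\omega\phi$ for all
$\phi\in C^1_c(\overline\Pi)$, and
$\sum_\omega\|V_\omega\|^2_{L^2}/(2L_\omega)\le1$. The test functions
satisfy no boundary condition. It follows that
$\int_IV_\omega(t,s)\,ds=0$ for a.e.\ $t$, and that $H_\omega$ is the
function $\int_0^sV_\omega(t,s')\,ds'$. Thus
\[
H_\omega\in L^2\big((0,\infty);W^{1,2}_0(0,1)\big),\qquad\cQ(H)\le1.
\]
The same argument at the single point $r$ gives
$H^0_\omega\in W^{1,2}_0(0,1)$.

\smallskip
\textit{Step 2: the limit inequality.}
Call $\psi\in C^1_c(\R\times I)$ admissible for $\omega$ if
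$|f'(p_\omega)+\psi|<1$. With $\xi=f'(p_\omega)+\psi$, the convex
conjugate of $W_\omega(s,\cdot)$ is
\[
W^*_\omega(s,\psi)=f(p_\omega)-\sqrt{1-\xi^2}-\xi p_\omega\ge0.
\]
Let $\bq$ be given by Lemma \ref{lem:K}(ii). Since $K_u(\delta)=o(\eps)$,
near a proper end we have $\int|\bp-\bq|^2=o(\eps)$ and
$\int|\dot\bq|^2=o(1/\eps)$. The second estimate shows that $\bq$ has
oscillation $o(1)$ on $[r,r+T\eps]$. The first then shows that
$q(r+\eps t,s)\to p_\omega(s)$ locally uniformly on $\overline\Pi$.

Given admissible functions $\psi_\omega$, for small $\delta$ we may
therefore apply \eqref{eq:wall} with
$\xi=\xi^0+\psi_\omega((t-r)/\eps,s)$ near each proper end, and
$\xi=\xi^0$ elsewhere. By \eqref{eq:calibration}, the term containing
$\xi^0_t$ and the loss outside the supports of the $\psi_\omega$ are
$o(\eps)$. By \eqref{eq:hbound}, the boundary terms at the ends which are
not proper are bounded by $C\rho$. We obtain
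\[
\liminf\frac1\eps\sum_\ell\big(\cS(Y_\ell)-\cS(X_\ell)\big)\ge
\sum_\omega L_\omega\Big(\Xi_\omega(\psi_\omega)
-\int_If'(p_\omega)H^0_\omega\,ds\Big)-C\theta,
\]
where
\[
\Xi_\omega(\psi):=-\int_\Pi\big(W^*_\omega(s,\psi)+\psi_tH_\omega\big)
-\int_I\psi(0,s)H^0_\omega(s)\,ds.
\]
In Corollary \ref{cor:reduction} take the displacement $\eps g$, with $g$
fixed. After division by $\eps$, the junction terms of $\Delta$ tend to
$\sum_i(P'_i(g)-\|H^0-g\|_i)$. Letting $g\to H^0$ in $L^1$, we conclude
that
\begin{equation}\label{eq:Theta}
\Theta\ge\sum_\omega L_\omega\Big(\sup_\psi\Xi_\omega(\psi)
-\int_If'(p_\omega)H^0_\omega\,ds\Big)+\sum_iP'_i(H^0)-C\theta.
\end{equation}

\textit{Step 3: a competitor for the cell problem.}
Extend $H_\omega$ by $H^0_\omega(s)$ for $t<0$. Denote by a superscript
$\lambda$ the convolution in $t$ with an even smooth probability kernel
supported in $(-\lambda,\lambda)$. Then $H^\lambda_\omega=H^0_\omega$ for
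$t\le-\lambda$, and $\partial_tH^\lambda_\omega$ is continuous and square
integrable. If $\psi$ is admissible, so is $\psi^\lambda$. Integration by
parts, Jensen's inequality and $W^*_\omega\ge0$ give
\[
\int_{\R\times I}\big(\psi\,\partial_tH^\lambda_\omega-W^*_\omega(s,\psi)\big)
\le\Xi_\omega(\psi^\lambda).
\]
Take for $\psi$ smooth approximations of
$\chi(t)\big(f'(p_\omega+\partial_tH^\lambda_\omega)-f'(p_\omega)\big)$,
with cut-offs $\chi\uparrow1$. This yields
\[
\int_{\R\times I}W_\omega(s,\partial_tH^\lambda_\omega)
\le\sup_\psi\Xi_\omega(\psi).
\]
The family $\widetilde H(t,s)=H^\lambda(t-\lambda,s)$ belongs to
$W^{1,2}(\Pi)$, vanishes for $s\in\{0,1\}$, and has trace $H^0$ at $t=0$.
For fixed $\theta$, it satisfies $\cQ(\widetilde H)\le1+O(\lambda)$. By
\eqref{eq:Theta} and \eqref{eq:scaling},
\[
\Theta\ge\cG(\widetilde H)-C\theta\ge-\kappa(u)(1+O(\lambda))^{1/3}-C\theta.
\]
Letting $\lambda\to0^+$ and then $\theta\to0^+$ proves the expansion. The
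positivity of $\kappa(u)$ when some $P(\tg^i)>0$ follows from
\eqref{eq:junctiongain}.
\end{proof}

\subsection{The estimate for a single map}

\begin{proof}[Proof of Theorem \ref{teo:single}]
Let $w=v-u$, and take any
$\eta>(|Dv|(\Om)-|Du|(\Om))_++\|w\|_{L^1}^{1/2}$. We must show that
$\cA(v,\Om)\ge\cF(u)-C\eta^{1/3}$. We may assume that $\eta$ is small and
that $\cA(v,\Om)\le\cF(u)$.

By Lemma \ref{lem:excess}(ii), \eqref{eq:hyp} holds with $\delta=C\eta$.
Let $\rho=\delta^{1/3}$. The functions $\dot u^\pm$ are Lipschitz, so
$K_u(\delta)\le C\delta^{1/2}$. Proposition \ref{prop:lower} and
\eqref{eq:Delta} give
\begin{equation}\label{eq:near}
\cA(v,\Sigma_{5\rho})\ge\cF^s(u)-C\rho.
\end{equation}
On $G=\Om\setminus\overline{\Sigma_{5\rho}}$, set $y=\pi_\eta(w)$ and
$\bar v=u+y$. Where $|w|\le\eta$ we have $\bar v=v$. Where $|w|>\eta$, the
map $y$ takes values in a circle, so $Jy=0$ and
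$|\cM(\nabla\bar v)|\le C(1+|\nabla v|)$. By \eqref{eq:tail},
\[
\cA(\bar v,G)\le\cA(v,G)+C\delta.
\]
Let $\chi$ be a cut-off supported in $G$, with $|\nabla\chi|\le C/\rho$,
equal to $1$ at distance at least $7\rho$ from $\Sigma\cup\partial\Om$.
The field $\varphi=\chi\,\cM(\nabla u)/|\cM(\nabla u)|$ satisfies
$|\nabla\varphi|\le C/\rho$. We have $|y|\le\eta$ and
\[
(J\bar v-Ju)\,dx_1\wedge dx_2=d(y_1\,d\bar v_2-y_2\,du_1).
\]
Hence integration by parts gives
\[
\cA(\bar v,G)\ge\int_G\varphi\cdot\cM(\nabla\bar v)
\ge\int_G\chi|\cM(\nabla u)|-\frac{C\eta}\rho\int_G(1+|\nabla\bar v|)
\ge\int_{\Om\setminus\Sigma}|\cM(\nabla u)|-C\rho.
\]
Adding \eqref{eq:near} proves the inequality. The optimality of the
exponents is shown in Example \ref{ex:exponents}.
\end{proof}

\section{Piecewise constant maps and examples}\label{sec:examples}

Define the universal constant
\[
c_*:=\sup\Big\{\int_IH(0,s)\,ds-\int_\Pi\Big(\sqrt{1+H_t^2}-1\Big):\
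\frac12\int_\Pi H_s^2\le1\Big\},
\]
where $H\in W^{1,2}(\Pi)$ vanishes for $s\in\{0,1\}$.

\begin{Corollary}[\textbf{Piecewise constant maps}]\label{cor:constant}
Let $u$ be locally constant on $\Om\setminus\Sigma$.
\begin{itemize}
\item[(i)] $\rA_{L^1}(u,\Om)=\rA_{BV}(u,\Om)$ if and only if $P(\tg^i)=0$
for all $i$.
\item[(ii)] Suppose that each $\tg^i$ with $P(\tg^i)>0$ is a simple
polygon. Then $0<c_*<\infty$ and
\[
\rA_\delta(u,\Om)=|\Om|+|Du|(\Om)+\sum_iP(\tg^i)
-c_*\Big(\sum_\omega L_\omega^2\Big)^{2/3}\delta^{1/3}+o(\delta^{1/3}),
\]
where $\omega$ runs over the ends at the junctions with $P(\tg^i)>0$.
\end{itemize}
\end{Corollary}

\begin{proof}
(i) If some $P(\tg^i)$ is positive, \eqref{eq:order2} gives
$\rA_{L^1}\le\rA_\delta<\cF(u)$ for small $\delta>0$. This implication
holds for every piecewise Lipschitz map. Otherwise
$\cF(u)=|\Om|+|Du|(\Om)\le\rA_{L^1}(u,\Om)$ by \eqref{eq:AD}.

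(ii) Here $p_\omega=0$. The ends on $\partial\Om$ contribute a nonnegative
amount to $\cG$. So do the ends at a junction with $P(\tg^i)=0$, because
$P'_i\ge0$ there. At all these ends we may take $H_\omega=0$.

For a simple polygon, $P$ is the enclosed area. A small displacement
supported away from the vertices keeps the curve simple. By density,
$P'_i(g)=\mp\sum_\omega L_\omega\int_Ig_\omega$, the sign being given by
the orientation. So the cell problem splits over the ends. If $\omega$
receives the share $Q_\omega$ of the constraint, by scaling it contributes
$c_*L_\omega(L_\omega Q_\omega)^{1/3}$. By H\"older's inequality, the
maximum of the sum under $\sum_\omega Q_\omega\le1$ is
$c_*(\sum_\omega L_\omega^2)^{2/3}$. Finally $0<c_*<\infty$, by Theorem
\ref{teo:expansion} applied to a triple junction map.
\end{proof}

For instance, for the triple junction map whose values are the vertices of
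an equilateral triangle of side $L$, the saving is asymptotic to
$3^{2/3}c_*L^{4/3}\delta^{1/3}$, whatever the angles in the source.

\begin{Example}[\textbf{Rough traces}]\label{ex:rough}
On the unit disc, with coordinates $(t,\sigma)$, let
$u=(1_{\{\sigma>0\}},\phi(t))$, where
\[
\dot\phi(t)=\sum_{k\ge1}c_k\cos(2^{k+1}\pi t),\qquad c_k\ge0,\qquad
\sum_kc_k<\infty.
\]
Then $L=1$ and $p^\pm=\dot\phi$. Let $\lambda_k=2^{-k-1}$. By
orthogonality, every competitor $\bq$ in \eqref{eq:K} satisfies
\[
c_k\le\|\dot\phi(\cdot+\lambda_k)-\dot\phi\|_{L^2(-1,0)}
\le2\|\bp-\bq\|_{L^2}+\lambda_k\|\dot\bq\|_{L^2}.
\]
Hence $K_u(\delta_k)\ge c_k^2/16$ for $\delta_k=(\lambda_kc_k)^2$.

Take first $c_k=2^{-k\beta}$ with $0<\beta\le1/2$, so that
$\phi\in C^{1,\beta}$. By Theorem \ref{teo:order}, Lemma \ref{lem:K} and
the monotonicity of $K_u$, the saving $\cD_u(\delta)$ is comparable to
$\delta^{\beta/(1+\beta)}$.

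Next, let $\mu$ be any positive function with $\mu(\delta)\to0$ as
$\delta\to0^+$. Take $c_{k_l}=2^{-l}$ along a sequence so sparse that
$\mu(\delta_{k_l})+\delta_{k_l}^{1/2}\le8^{-l}$, and $c_k=0$ otherwise.
Then \eqref{eq:order} gives
$\limsup_{\delta\to0^+}\cD_u(\delta)/\mu(\delta)=+\infty$. Thus no rate
holds for all piecewise Lipschitz maps.
\end{Example}

\begin{Example}[\textbf{The exponents in Theorem \ref{teo:single}}]
\label{ex:exponents}
Let $u$ take three non-collinear values and jump on a polygonal network.
Suppose that the network has a triple junction at $x_1$, and that one of
its three branches has a corner at $x_2$. By \eqref{eq:order2}, the
exponent $1/3$ cannot be increased.

Let $u_r$ be obtained by cutting the corner along the chord whose
endpoints are at distance $r$ from $x_2$. For some $c_0>0$,
\[
\|u_r-u\|_{L^1}\le Cr^2,\qquad|Du_r|(\Om)=|Du|(\Om)-c_0r,\qquad
\cF(u_r)=\cF(u)-c_0r.
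\]
The walls which give \eqref{eq:junctiongain} differ from the ruled ones
only near $x_1$. So $\cD_{u_r}(c_0r/2)\ge c_1r^{1/3}$ for small $r$, with
$c_1>0$ independent of $r$. Consequently there is $v\in C^1(\Om;\R^2)$
such that
\[
|Dv|(\Om)\le|Du|(\Om),\qquad\|v-u\|_{L^1}\le Cr^2,\qquad
\cA(v,\Om)\le\cF(u)-c_1r^{1/3}.
\]
Thus the exponent $1/6$ cannot be increased either.
\end{Example}

\begin{thebibliography}{99}

\bibitem{AD} E. Acerbi, G. Dal Maso,
\emph{New lower semicontinuity results for polyconvex integrals},
Calc. Var. Partial Differential Equations 2 (1994), 329--371.

\bibitem{BCS1} G. Bellettini, S. Carano, R. Scala,
\emph{The relaxed area of $\mathbb S^1$-valued singular maps in the strict
$BV$-convergence}, arXiv:2305.10584.

\bibitem{BCS} G. Bellettini, S. Carano, R. Scala,
\emph{Relaxed area of graphs of piecewise Lipschitz maps in the strict
$BV$-convergence}, Nonlinear Anal. 239 (2024), 113424; arXiv:2305.11299.

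\bibitem{BEPS} G. Bellettini, A. Elshorbagy, M. Paolini, R. Scala,
\emph{On the relaxed area of the graph of discontinuous maps from the
plane to the plane taking three values with no symmetry assumptions},
arXiv:1901.01781.

\bibitem{BP} G. Bellettini, M. Paolini,
\emph{On the area of the graph of a singular map from the plane to the
plane taking three values}, Adv. Calc. Var. 3 (2010), 371--386.

\bibitem{BPT1} G. Bellettini, M. Paolini, L. Tealdi,
\emph{On the area of the graph of a piecewise smooth map from the plane to
the plane with a curve discontinuity}, arXiv:1310.2443.

\bibitem{BPT2} G. Bellettini, M. Paolini, L. Tealdi,
\emph{Semicartesian surfaces and the relaxed area of maps from the plane
to the plane with a line discontinuity}, Ann. Mat. Pura Appl. 195 (2016).

\bibitem{Ca} S. Carano,
\emph{Relaxed area of $0$-homogeneous maps in the strict
$BV$-convergence}, arXiv:2306.09997.

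\bibitem{CS} M. Caroccia, R. Scala,
\emph{On the singular planar Plateau problem}, arXiv:2402.13050.

\bibitem{CFMMW} H.-C. Chang, B. T. Fasy, B. McCoy, D. L. Millman, C. Wenk,
\emph{From curves to words and back again: geometric computation of
minimum-area homotopy}, arXiv:2309.02383.

\bibitem{LS} R. C. Lyndon, P. E. Schupp,
\emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{Mu} D. Mucci,
\emph{Strict convergence with equibounded area and minimal completely
vertical liftings}, Nonlinear Anal. 221 (2022), 112943.

\bibitem{MS} D. Mucci, R. Scala,
\emph{Explicit formulas of strict BV relaxed energies for polyconvex
functionals with linear growth}, arXiv:2608.03821.

\bibitem{Nie} Z. Nie,
\emph{On the minimum area of null homotopies of curves traced twice},
arXiv:1412.0101.

\bibitem{S1} R. Scala,
\emph{Optimal estimates for the triple junction function and other
surprising aspects of the area functional},
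Ann. Sc. Norm. Super. Pisa Cl. Sci. 20 (2020).

\bibitem{S2} R. Scala,
\emph{On the relaxation of polyconvex functionals with linear growth under
strict convergence in $BV$}, arXiv:2508.11041.

\end{thebibliography}

\end{document}
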